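\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{RT}{Regularity Theorem}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\newtheorem*{WT}{Wolff's theorem}
\newtheorem*{RH}{Rectifiability theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Vol}{\mathit{Vol}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

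\title{The structure of extremal measures for Laplace eigenvalues\\ on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We describe the Radon measures on a compact surface that are extremal for a positive Laplace eigenvalue under conformal deformations, with no compactness hypothesis. Each of them is generated by finitely many eigenfunctions, and its singular part is carried by countably many rectifiable curves and a set of zero length. An extremal measure that vanishes on sets of finite length is a smooth metric with conical singularities. We also identify the compactness hypothesis in Kokarev's regularity theorem with the continuity of these eigenfunctions, and show that it cannot be omitted there: for every $k$ there are $\lambda_k$-extremal measures of full support that are nowhere smooth.
\end{abstract}

\tableofcontents

\section{Introduction}
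\subsection{Preliminaries}
Let $(M,g)$ be a compact connected Riemannian surface, possibly with boundary. The eigenvalues of a Radon measure $\mu$ on $M$ are the numbers
$$
\lambda_k(\mu)=\inf_{\Lambda}\sup_{u\in\Lambda\setminus\{0\}}\left(\int_M\abs{\nabla u}^2d\Vol_g\right)\Big/\left(\int_Mu^2d\mu\right),
$$
where $\Lambda$ runs over the subspaces of $C^\infty(M)$ of dimension $k+1$ that inject into $L^2(\mu)$. They depend on $g$ only through its conformal class, and include the Laplace, Neumann and Steklov eigenvalues of conformal metrics. Following Kokarev~\cite{Ko}, we deform a probability measure $\mu$ by
\begin{equation}
\label{deform}
\mu_t=e^{t\phi}\mu\Big/\int_Me^{t\phi}d\mu,\qquad\phi\text{ a bounded Borel function},\quad\int_M\phi\,d\mu=0.
\end{equation}
We call $\mu$ {\em $\lambda_k$-extremal} if for each such $\phi$ one of the relations
$$
\lambda_k(\mu_t)\leqslant\lambda_k(\mu)+o(t),\qquad\lambda_k(\mu_t)\geqslant\lambda_k(\mu)+o(t)
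$$
holds as $t\to 0$. For smooth metrics this notion goes back to Nadirashvili~\cite{Na} and El Soufi and Ilias~\cite{EI}. The values $0$ and $+\infty$ of $\lambda_k$ are preserved by every deformation, so we always assume that $0<\lambda_k(\mu)<+\infty$.

Let us say that $\mu$ is {\em regular} in an open set if it has a $C^\infty$ density there whose zeros are isolated, and near each zero the density is $\abs{z}^{2l}$ times a smooth positive function, where $z$ is a complex coordinate and $l\in\mathbf N$. Thus $\mu$ is the area measure of a smooth conformal metric with conical singularities. The main theorem of~\cite{Ko}, Theorem~$C_k$, concerns extremal measures that are not completely singular and for which the embedding
\begin{equation}
\label{emb}
W^{1,2}(M)\longrightarrow L^2(\mu)
\end{equation}
is compact. It asserts that such a measure is regular in the interior of its support, and that it has a singular part if the support is not all of $M$.

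Later work has settled the case of {\em maximal} measures. Under the compactness of~\eqref{emb} their regularity was proved by Karpukhin and Stern~\cite{KS} for $k=1,2$, and by Ambrosio and Siclari~\cite{AS} for all $k$. Vinokurov~\cite{Vi2} removed the compactness hypothesis for non-atomic maximisers and local maximisers. The last two papers cover all dimensions. They compare $\mu$ with measures that have extra mass at arbitrary places, which the deformations~\eqref{deform} do not allow, and their conclusion is false for extremal measures. For instance, the normalised length of an equator is $\lambda_1$-extremal on the sphere~\cite{Ko}. To our knowledge the following questions have remained open.

\medskip
\noindent
{\em Does the regularity theorem for extremal measures hold without the compactness of~\eqref{emb}? What can the singular part of an extremal measure look like?}

\subsection{Outline of the results}
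We answer both questions. Our main result, contained in Theorems~A and~B, has no hypothesis other than extremality. Length means the Hausdorff measure $\mathcal H^1$.

\begin{RT}
Let $\mu$ be a $\lambda_k$-extremal measure on $M$, and let $\lambda=\lambda_k(\mu)$. Then there is a map $U=(u_1,\ldots,u_n)$, formed by finitely many $\lambda$-eigenfunctions, such that $\abs U\leqslant 1$ on $M$ and $\abs U=1$ $\mu$-almost everywhere. Moreover:
\begin{itemize}
\item[(i)] the absolutely continuous part of $\mu$ has density $\lambda^{-1}\abs{\nabla U}^2\mathbf 1_{\{\abs U=1\}}$, and the singular part $\mu_s$ is carried by the union of countably many rectifiable curves and a set of zero length;
\item[(ii)] in each connected component of $M\setminus\supp\mu_s$ the measure $\mu$ is either zero or regular;
\item[(iii)] if $\mu$ vanishes on sets of finite length, then it is regular on the whole of $M$.
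\end{itemize}
\end{RT}

In particular, the singular part always has Hausdorff dimension at most one, and the equator shows that this bound is optimal. By~(iii), every extremal conformal factor in $L^1$ is smooth. This was known for factors in $L^p$ with $p>1$~\cite{Ko}, and for maximal factors, see~\cite{Vi2}.

Next, we determine what the compactness hypothesis means. Theorem~C computes the bottom of the essential spectrum of an extremal measure:
$$
\lim_{j\to\infty}\lambda_j(\mu)=\lambda\Big/\max_{x\in\supp\mu}\Big(1-\operatorname*{ess\,liminf}_{y\to x}\abs{U(y)}\Big).
$$
It shows that~\eqref{emb} is compact exactly when $U$ is continuous. It also gives a necessary and sufficient condition for regularity in an open subset of the support, from which Kokarev's theorem follows.

Finally, the answer to the first question is negative. In Theorem~D we construct extremal measures that live on an arbitrary quasi-closed set whose complement has small area. As a consequence, for every $k$ there is a $\lambda_k$-extremal measure on a flat torus that has full support and is not completely singular, but is absolutely continuous in no open set. So the support of $\mu_s$ in~(ii) can be the whole surface.

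The proof starts, as in~\cite{Na,Ko}, with a separation argument. The difficulty is that $\lambda$ may be the bottom of the essential spectrum, and a priori there may be no eigenfunctions at all. A first variation formula for this situation is given in~\cite{Vi2}, where it is applied to compact perturbations. We use a non-compact perturbation instead. The failure of compactness can be confined to a set of arbitrarily small mass, and on this set $\phi$ can be changed at almost no cost. Once $U$ is found, we compare $\mu_s$ with planar harmonic measures, whose structure is known from the work of Jones and Wolff~\cite{JW,Wo} and of Azzam et al.~\cite{AHM}.

\subsection{Paper organisation}
Sect.~\ref{prems} contains the spectral theory that we need, including the finiteness of multiplicities. In Sect.~\ref{maps} we construct the map $U$, and in Sect.~\ref{reg} we derive the structure of $\mu$. Sect.~\ref{comp} deals with the compactness hypothesis, and Sect.~\ref{ex} with the examples. Sect.~\ref{other} lists some remarks and open questions. Two technical statements are proved in the appendix.

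\section{Eigenvalues of measures without compactness}
\label{prems}
\subsection{Notation}
We write $H=W^{1,2}(M)$, $D(u,v)=\int\langle\nabla u,\nabla v\rangle$ and $D(u)=D(u,u)$. Integrals with no measure indicated, and the words ``almost everywhere'', refer to $\Vol_g$. Sobolev functions are identified with quasi-continuous Borel representatives, and ``q.e.'' means outside a set of zero capacity. We use the following standard facts~\cite{FOT,HKM}. A positive measure that acts continuously on $H$ vanishes on sets of zero capacity, and acts by integrating these representatives. Inequalities between Sobolev functions that hold almost everywhere in an open set hold q.e.\ in it. A Sobolev function lies in $W^{1,2}_0(\Omega)$ if and only if it vanishes q.e.\ outside $\Omega$. The superharmonic representative of a weak supersolution is quasi-continuous.

Points have zero capacity. Hence for each $x\in M$ there are smooth {\em cut-offs at $x$}: functions $0\leqslant\eta_j\leqslant 1$, equal to one near $x$, whose supports shrink to $x$ and for which $D(\eta_j)\to 0$.

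\begin{lemma}
\label{atoms}
A $\lambda_k$-extremal measure has no atoms.
\end{lemma}
\begin{proof}
Suppose that $a=\mu(\{x\})>0$, and set $\mu^s=\mu+(s-1)a\delta_x$ for $s>0$. For a smooth $u$ let $u_j=u+(s^{-1/2}-1)u(x)\eta_j$. Then $D(u_j)\to D(u)$ and $\int u_j^2d\mu^s\to\int u^2d\mu$. Since $u_j$ is linear in $u$, this gives $\lambda_k(\mu^s)\leqslant\lambda_k(\mu)$, and equality follows by exchanging the two measures. Thus for $\phi=\mathbf 1_{\{x\}}-a$ we have $\lambda_k(\mu_t)=(1+(e^t-1)a)\lambda_k(\mu)$. This function has a non-zero derivative at $t=0$.
\end{proof}

From now on $\mu$ is a non-atomic probability measure with $\lambda=\lambda_k(\mu)>0$. We put
$$
m=\lambda\mu,\qquad Q(u)=D(u)-\int u^2dm.
$$
Then $\lambda_k(m)=1$, and $Q$ is not negative definite on any $(k+1)$-dimensional space of smooth functions.

\subsection{Local stability}
The next lemma is known, see~\cite{KNPP} and~\cite[Sect.~2]{Vi1}. We recall the argument because we use it again in Sect.~\ref{comp}.

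\begin{lemma}
\label{stable}
Each point has a neighbourhood such that $Q(f)\geqslant 0$ for all $f\in C^\infty(M)$ supported in it. The map~\eqref{emb} is well defined and bounded.
\end{lemma}
\begin{proof}
If $Q(f)<0$, then $Q((1-\eta_j)f)<0$ for large $j$, because $m(\{x\})=0$. So if the first statement failed at $x$, we would find $k+1$ functions with disjoint supports and negative $Q$, which is impossible. Now choose finitely many smooth $\chi_i$, supported in such neighbourhoods, with $\sum\chi_i^2=1$. Summing the inequalities $Q(\chi_iu)\geqslant 0$ gives $\int u^2dm\leqslant D(u)+\int u^2\sum\abs{\nabla\chi_i}^2$.
\end{proof}

By this lemma and the Poincar\'e inequality, $\norm u^2=D(u)+\int u^2dm$ defines an equivalent Hilbert norm on $H$. Let $A$ be the bounded self-adjoint operator that represents $Q$ in this norm. Its kernel $E$ is the space of {\em $\lambda$-eigenfunctions}, that is, of solutions to
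\begin{equation}
\label{eigen}
D(u,v)=\int uv\,dm\qquad\text{for all }v\in H.
\end{equation}
The min-max values of $A$ are the numbers $(\lambda_j(m)-1)/(\lambda_j(m)+1)$. Denote by $H_-$, $H_+$ and $Z_\delta$ its spectral subspaces for $(-\infty,0)$, $(0,+\infty)$ and $[0,\delta]$. Since $\lambda_k(m)=1$, we have
\begin{equation}
\label{dims}
\dim H_-\leqslant k,\qquad\dim(H_-\oplus Z_\delta)\geqslant k+1\quad\text{for every }\delta>0.
\end{equation}
Spectral subspaces for disjoint sets are orthogonal for $Q$ and also in $L^2(m)$, because $2\int u^2dm=\norm u^2-Q(u)$.

For local arguments near $\partial M$ we pass to the conformal double of $M$. We add to $m$ its mirror image and extend eigenfunctions evenly. Equation~\eqref{eigen} persists, as one sees by splitting a test function between the two halves. For the same reason, an inequality $\int f^2dm\leqslant\gamma D(f)$ holds for functions supported near a point of $M$ if and only if it holds near that point in the double. A Euclidean disc $B$ in an isothermal chart of the double is called {\em stable} if $Q\geqslant 0$ on $W_0^{1,2}(4B)$. Every point is the centre of a stable disc.

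\subsection{Finite multiplicity}
The form $Q$ need not control the $W^{1,2}$-norm on a stable disc, however small. It does control a weaker norm.

\begin{lemma}
\label{hardy}
If $B$ is a stable disc, then $\norm{\nabla f}_{L^{3/2}}^2\leqslant C\,Q(f)$ for all $f\in W_0^{1,2}(B)$.
\end{lemma}

The proof is in Appendix~\ref{ap:hardy}. The following consequence is known for more regular potentials, see Devyver~\cite{De}.

\begin{prop}
\label{finite}
The space $E$ is finite-dimensional.
\end{prop}
\begin{proof}
Let $u\in E$, and let $\chi$ be a smooth function supported in a stable disc. Testing~\eqref{eigen} with $\chi^2u$ gives $Q(\chi u)=\int u^2\abs{\nabla\chi}^2$. By Lemma~\ref{hardy} and a partition of unity, $\norm u_{W^{1,3/2}}\leqslant C\norm u_{L^2}$ on $E$. The embedding $W^{1,3/2}\subset L^2$ is compact, so the $L^2$ unit ball of $E$ is precompact.
\end{proof}

\subsection{Compactness outside a set of small mass}
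The next statement is a form of the familiar fact that a measure of finite energy is exhausted by measures with well-behaved potentials, cf.~\cite[Ch.~2]{FOT}.

\begin{lemma}
\label{egorov}
For every $\varepsilon>0$ there is a Borel set $F$ such that $\mu(M\setminus F)<\varepsilon$ and the map $H\to L^2(\mu\lfloor F)$ is compact.
\end{lemma}
\begin{proof}
For $j\geqslant 1$ let $r_j\in H$ solve $D(r_j,v)+j\int r_jv=\int v\,d\mu$ for all $v\in H$. Then $r_j\geqslant 0$. Expansion in the Laplace eigenfunctions of $g$ shows that $\int r_jd\mu\to 0$, since $\mu\in H^*$. For a smooth $u$ and $\tau>0$ we test with $v=u^2/(r_j+\tau)$ and obtain
$$
\int\frac{u^2}{r_j+\tau}\,d\mu=D(u)-\int\abs{\nabla u-\frac{u\nabla r_j}{r_j+\tau}}^2+j\int\frac{r_ju^2}{r_j+\tau}\leqslant D(u)+j\int u^2.
$$
Choose indices $j_i$ with $\int r_{j_i}d\mu\leqslant 4^{-i}$, and let $F$ be the set where $r_{j_i}\leqslant 2^{-i}$ for all $i\geqslant i_0$. Then $\mu(M\setminus F)\leqslant 2^{1-i_0}$, which is less than $\varepsilon$ for large $i_0$. Taking $\tau=2^{-i}$ we get
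$$
\int_Fu^2d\mu\leqslant 2^{1-i}\Big(D(u)+j_i\int u^2\Big)\qquad\text{for all }i\geqslant i_0.
$$
Compactness now follows from Rellich's theorem.
\end{proof}

\section{Extremality and eigenmaps}
\label{maps}
\subsection{The main theorem}
By an {\em eigenmap} we mean a map $U=(u_1,\ldots,u_n)$ with components in $E$ such that $\abs U=1$ $\mu$-almost everywhere.

\begin{TA}
Every $\lambda_k$-extremal measure has an eigenmap. Conversely, let $\mu$ be a non-atomic probability measure with $\lambda_k(\mu)>0$ that has an eigenmap. If $\lambda_{k-1}(\mu)<\lambda_k(\mu)$ or $\lambda_k(\mu)<\lambda_{k+1}(\mu)$, then $\mu$ is $\lambda_k$-extremal.
\end{TA}

Some condition is needed in the converse. On the round sphere take $\phi=x_3^2-1/3$. Then $\lambda_2(\mu_t)$ follows the double branch issuing from $x_1$ and $x_2$ for both signs of $t$, and has a non-zero derivative.

\subsection{Proof of Theorem~A}
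Given $\phi$ as in~\eqref{deform}, write $m_t=\lambda\mu_t$ and $b(u)=\int\phi u^2dm$. Then $\lambda_k(\mu_t)=\lambda\cdot\lambda_k(m_t)$ and, uniformly in $u\in H$,
\begin{equation}
\label{expand}
D(u)-\int u^2dm_t=Q(u)-tb(u)+O(t^2)\int u^2dm.
\end{equation}
We use the min-max principle in the following form. If $D(u)\leqslant s\int u^2dm_t$ on a subspace of $H$ of dimension at least $k+1$, then $\lambda_k(m_t)\leqslant s$. If the opposite inequality holds on a subspace of codimension at most $k$, then $\lambda_k(m_t)\geqslant s$.

\begin{claim}
\label{mourre}
If $\mu$ has no eigenmap, then there are $\phi$ as in~\eqref{deform} and $\delta>0$ such that $b(z)\geqslant\norm z^2/8$ for all $z\in Z_\delta$.
\end{claim}
\begin{proof}
Let $K\subset L^1(\mu)$ be the convex hull of the functions $u^2$ with $u\in E$ and $\int u^2d\mu=1$. By Prop.~\ref{finite} it is compact, possibly empty, and by assumption $1\notin K$. Separate $1$ from $K$ by a bounded Borel function, subtract its mean and rescale. We obtain $\psi$ such that
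$$
\int\psi\,d\mu=0,\qquad\int\psi u^2d\mu\geqslant 2\int u^2d\mu\quad\text{for all }u\in E.
$$
If $E=\{0\}$, we take $\psi=0$. Let $L=\sup\abs\psi+2$. By Lemma~\ref{egorov} choose $F$ with $L\mu(M\setminus F)\leqslant 1$, and set
$$
\phi=\psi+L\mathbf 1_{M\setminus F}-L\mu(M\setminus F).
$$
This function has zero mean, $\phi\geqslant 1$ outside $F$, and the form $P(u)=\int(\phi-1)u^2dm$ is non-negative on $E$. The form $P$ is sequentially weakly lower semi-continuous on $H$, since its part over $F$ is compact and its part over $M\setminus F$ is non-negative.

For $\delta\leqslant 1/2$ we have $\norm z^2\leqslant 4\int z^2dm$ on $Z_\delta$. It is therefore enough to find $\delta$ such that $P(z)\geqslant-\frac12\int z^2dm$ on $Z_\delta$. If there is none, take $z_j\in Z_{1/j}$ with $\int z_j^2dm=1$ and $P(z_j)<-1/2$. A subsequence converges weakly to some $z$. Since $\norm{Az_j}\to 0$, we have $z\in E$. But $P(z)\leqslant-1/2$, a contradiction.
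\end{proof}

Suppose that $\mu$ is extremal and has no eigenmap. By Lemma~\ref{atoms} it is non-atomic, so Claim~\ref{mourre} applies. Decreasing $\delta$, we may assume that $Q\leqslant-\delta\norm\cdot^2$ on the finite-dimensional space $H_-$. As $b$ is bounded, there is $C_1$ such that
$$
b(y+z)\geqslant\tfrac1{10}\norm z^2-C_1\norm y^2\qquad\text{for }y\in H,\ z\in Z_\delta.
$$
Let $t>0$ be small. For $y\in H_-$ and $z\in Z_{t/20}$ we get
$$
(Q-tb)(y+z)\leqslant-(\delta-C_1t)\norm y^2-\tfrac t{20}\norm z^2\leqslant-\tfrac t{20}\norm{y+z}^2.
$$
By~\eqref{dims} and~\eqref{expand}, it follows that $\lambda_k(m_t)\leqslant 1-t/30$. Now let $t<0$ be small. For $z\in Z_\delta$, and $y$ in the spectral subspace for $(\delta,+\infty)$, we get
$$
(Q-tb)(y+z)\geqslant(\delta-C_1\abs t)\norm y^2+\tfrac{\abs t}{10}\norm z^2\geqslant\tfrac{\abs t}{20}\norm{y+z}^2.
$$
These vectors fill a subspace of codimension at most $k$, so $\lambda_k(m_t)\geqslant 1+\abs t/30$. Both alternatives in the definition of extremality fail, and the first statement is proved.

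We turn to the converse. If $\lambda_{k-1}<\lambda_k$, put $Y=H_-$ and $\sigma=1$; then $\dim Y=k$. Otherwise $\lambda_k<\lambda_{k+1}$, and we put $Y=H_+$ and $\sigma=-1$; then $Y$ has codimension $k+1$. In both cases $\sigma Q\leqslant-\delta\norm\cdot^2$ on $Y$ for some $\delta>0$. For any $\phi$ we have $\sum_ib(u_i)=\int\phi\,dm=0$. Hence for each $t$ some non-zero component $u_i$ satisfies $\sigma tb(u_i)\geqslant 0$. For $u=y+z$ with $y\in Y$ and $z\in\mathbf Ru_i$, and for small $t$,
$$
\sigma(Q-tb)(u)\leqslant-\delta\norm y^2+C\abs t\big(2\norm y\norm z+\norm y^2\big)\leqslant C_2t^2\norm z^2\leqslant 2C_2t^2\int u^2dm.
$$
Thus $\sigma(\lambda_k(m_t)-1)\leqslant O(t^2)$, and $\mu$ is extremal.\qed

\section{Regularity theory}
\label{reg}
\subsection{The main theorem}
Together with Theorem~A, the following statement yields the Regularity Theorem.

\begin{TB}
Let $\mu$ be a non-atomic probability measure with $\lambda=\lambda_k(\mu)>0$, and let $U$ be an eigenmap. Then $\abs U\leqslant 1$. With $\Gamma=\{\abs U=1\}$, the following holds.
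\begin{itemize}
\item[(i)] There is a decomposition
$$
\mu=\lambda^{-1}\abs{\nabla U}^2\Vol_g\lfloor\Gamma+\mu_s,\qquad\mu_s=h\,\mathcal H^1\lfloor R+\mu_0,
$$
where $R$ is a countable union of rectifiable curves, $h\geqslant 0$, and $\mu_0\geqslant 0$ is carried by a set of zero length. The singular mass is $\mu_s(M)=\lambda^{-1}\int_{M\setminus\Gamma}\abs{\nabla U}^2$.
\item[(ii)] If $O\subset M$ is open and connected and $\mu_s(O)=0$, then either $\mu(O)=0$, or $U$ is a smooth harmonic map from $O$ to $S^{n-1}$ and $\mu$ is regular in $O$, up to $\partial M$.
\item[(iii)] If $\mu$ vanishes on sets of finite length, then it is regular on $M$.
\end{itemize}
\end{TB}

The proof relies on two results about the harmonic measure $\omega$ of a bounded domain $\Omega\subset\mathbf R^2$. No regularity of $\Omega$ is required in either.

\begin{WT}[{\cite[Theorem~1 and Remark~(1)]{Wo}}]
The measure $\omega$ is carried by a set of $\sigma$-finite length.
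\end{WT}

\begin{RH}[{\cite[Theorem~1.1]{AHM}}]
If $X\subset\partial\Omega$ has finite length and $\omega\lfloor X$ is absolutely continuous with respect to $\mathcal H^1$, then $\omega$-almost all of $X$ is covered by countably many Lipschitz graphs.
\end{RH}

Applying the Lebesgue decomposition on each piece of finite length, we see that $\omega$ is carried by countably many rectifiable curves and a set of zero length.

\subsection{An equation for the measure}
For $a\in\mathbf R^n$ and $\tau>0$ consider the truncation
\begin{equation}
\label{trunc}
V_{a,\tau}=\Big(1-\frac\tau{\abs{U-a}}\Big)_+(U-a).
\end{equation}
It is a Lipschitz function of $U$. Where it is non-zero, the differential of this function is symmetric with eigenvalues in $[0,1]$. Hence $\abs{\nabla V_{a,\tau}}^2\leqslant\langle\nabla U,\nabla V_{a,\tau}\rangle$ almost everywhere. The map $V_{0,1}$ vanishes $\mu$-almost everywhere, so $D(U,V_{0,1})=0$ by~\eqref{eigen}. Thus it is constant, and therefore zero. This proves that $\abs U\leqslant 1$.

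Set $w=(1-\abs U^2)/2$. Then $w\in H$, $w\geqslant 0$, $\Gamma=\{w=0\}$, and $m$ is carried by $\Gamma$. Define the signed measure
$$
\nu=m-\abs{\nabla U}^2\Vol_g\lfloor\Gamma.
$$
Testing~\eqref{eigen} with $\psi U$ gives
\begin{equation}
\label{sweep}
\int\psi\,d\nu=\int_{\{w>0\}}\psi\abs{\nabla U}^2-D(w,\psi)\qquad\text{for all bounded }\psi\in H.
\end{equation}

\begin{claim}
The measure $\nu$ is non-negative.
\end{claim}
\begin{proof}
Let $\psi\geqslant 0$ be smooth, and put $\zeta_\varepsilon=(1-w/\varepsilon)_+$. This function equals one on $\Gamma$, which carries $\nu$. Applying~\eqref{sweep} to $\psi\zeta_\varepsilon$, we obtain
$$
\int\psi\,d\nu=\int_{\{w>0\}}\zeta_\varepsilon\big(\psi\abs{\nabla U}^2-\langle\nabla w,\nabla\psi\rangle\big)+\frac1\varepsilon\int_{\{0<w<\varepsilon\}}\psi\abs{\nabla w}^2.
$$
Here we used that $\nabla w=0$ almost everywhere on $\Gamma$. The first integral tends to zero with $\varepsilon$, and the second is non-negative.
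\end{proof}

Formula~\eqref{sweep} says that $\nu$ is obtained by sweeping the energy of $U$ from $M\setminus\Gamma$ onto $\Gamma$. The set $\Gamma$ need not be closed, so we work with its compact subsets.

\begin{claim}
\label{harm}
Let $B$ be a disc relatively compact in an isothermal chart of the interior of $M$, and let $F\subset\Gamma\cap B$ be compact. If a Borel set $X\subset F$ has zero harmonic measure in every component of $\Omega=B\setminus F$, then $\nu(X)=0$.
\end{claim}
\begin{proof}
We may assume that $X$ is compact, and compute in the Euclidean metric of the chart. Choose $\psi_i\in C_0^\infty(B)$ with $0\leqslant\psi_i\leqslant 1$, equal to one on $X$ and converging pointwise to $\mathbf 1_X$. Let $h_i\in\psi_i+W_0^{1,2}(\Omega)$ be harmonic in $\Omega$. Then $0\leqslant h_i\leqslant 1$, and $h_i=1$ q.e.\ on $X$. In $\Omega$ the function $h_i$ is the Perron solution with boundary data $\psi_i$, see~\cite[Ch.~9]{HKM}. It is thus the integral of $\psi_i$ against harmonic measure, and $h_i\to 0$ at every point of $\Omega$.

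Take $\chi\in C_0^\infty(B)$ with $\chi\geqslant 0$ and $\chi=1$ near $F$. Since $w=0$ on $F$, the function $\chi w$ lies in $W_0^{1,2}(\Omega)$, and so $D(\chi w,h_i)=0$. An integration by parts then gives $D(w,\chi h_i)=\int h_i(2\langle\nabla w,\nabla\chi\rangle+w\Delta\chi)$. As $0\leqslant\nu\leqslant m$, the measure $\nu$ vanishes on sets of zero capacity, and~\eqref{sweep} yields
$$
\nu(X)\leqslant\int\chi h_i\,d\nu=\int_Bh_if,\qquad f=\chi\mathbf 1_{\{w>0\}}\abs{\nabla U}^2-2\langle\nabla w,\nabla\chi\rangle-w\Delta\chi.
$$
The function $f$ is integrable and vanishes on $F$. By dominated convergence the right-hand side tends to zero.
\end{proof}

\subsection{Proof of Theorem~B}
(i) Up to a $\nu$-null set, $\Gamma\setminus\partial M$ is a countable union of compact sets $F$ as in Claim~\ref{harm}. For each of them $B\setminus F$ has countably many components, and $\partial M$ is a finite union of smooth curves. By the claim and the two theorems above, $\nu$ is carried by a countable union $R$ of rectifiable curves and a set of zero length. In particular, $\mu_s=\nu/\lambda$ is the singular part of $\mu$. Its Lebesgue decomposition with respect to $\mathcal H^1\lfloor R$ has the stated form. The value of the mass is~\eqref{sweep} with $\psi=1$.

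(ii) After doubling we may assume that $O$ has no boundary points. Since $\nu(O)=0$, relation~\eqref{sweep} shows that $w$ is superharmonic in $O$. By the strong minimum principle, either $w>0$ q.e.\ in $O$ or $w\equiv 0$ there. In the first case $\mu(O)=0$.

In the second case $\abs U=1$ and $m=\abs{\nabla U}^2\Vol_g$ in $O$. Then~\eqref{eigen} says that $U$ is a weakly harmonic map to the sphere, and $U$ is smooth by H\'elein's theorem~\cite{He}. The description of the zeros of $\nabla U$ is classical. In a complex coordinate we have $\partial_{\bar z}U_z=-\langle U_z,U_{\bar z}\rangle U$, which is a linear system for $U_z$ with smooth coefficients. Locally, therefore, $U_z$ is a smooth invertible matrix times a holomorphic vector function. So either $U$ is constant in $O$ and $\mu(O)=0$, or near each zero $U_z=z^l\xi$ with $\xi$ smooth and non-vanishing.

(iii) By~(i) we have $\mu_s=0$, and~(ii) applies with $O=M$.\qed

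\section{The compactness hypothesis}
\label{comp}
\subsection{The main theorem}
Let $\mu$ and $U$ be as in Theorem~B, and let $S=\supp\mu$. For $x\in M$ define
$$
\kappa(x)=\lim_{r\to 0}\ \sup_f\frac{\int f^2d\mu}{D(f)},\qquad\varrho(x)=\lim_{r\to 0}\ \essinf_{B(x,r)}\abs U,
$$
where the supremum is over non-zero $f\in C^\infty(M)$ supported in $B(x,r)$. The function $\kappa$ is upper semi-continuous and vanishes outside $S$. It measures the local failure of compactness, in the spirit of Maz'ja's criterion used in~\cite{Ko}.

\begin{TC}
Under the hypotheses of Theorem~B the following holds.
\begin{itemize}
\item[(i)] For every $x\in S$ we have $\lambda\kappa(x)=1-\varrho(x)$. The bottom of the essential spectrum is $\lim_j\lambda_j(\mu)=\lambda/\max_S(1-\varrho)$.
\item[(ii)] The embedding~\eqref{emb} is compact if and only if $U$ has a continuous representative.
\item[(iii)] The measure $\mu$ is regular in an open set $O\subset S$ if and only if $\kappa=0$ almost everywhere in $O$.
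\end{itemize}
\end{TC}

If~\eqref{emb} is compact, then $\kappa\equiv 0$, and we recover~\cite[Theorem~$C_k$]{Ko} from~(iii) and Theorem~B(ii). In~\cite{Ko} the identity $\abs U=1$ is obtained in $L^1(\mu)$ and then used on all of $S$. Theorem~C justifies this step under the hypotheses of that paper. Without compactness the step fails, as Sect.~\ref{ex} shows.

\subsection{Proof of Theorem~C}
Fix $x\in M$ and a stable disc centred at $x$. By the Courant--Lebesgue lemma there are concentric discs $B_j$ shrinking to $x$ such that the traces of $U$ on $\partial B_j$ are continuous, with oscillations tending to zero. Along a subsequence they converge uniformly to a constant vector $a$. Traces inherit inequalities that hold almost everywhere, so $\varrho(x)\leqslant\abs a\leqslant 1$.

\begin{claim}
\label{upper}
We have $\varrho(x)=\abs a$ and $\lambda\kappa(x)\leqslant 1-\abs a$. If $\abs a=1$, then $U$ has the essential limit $a$ at $x$.
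\end{claim}
\begin{proof}
If $a=0$, this follows from Lemma~\ref{stable}. Otherwise let $0<\tau<\abs a$ and $u=\langle U,a\rangle/\abs a$. Take $j$ so large that $u>\tau$ on $\partial B_j$. The negative part $u_-$ of $u|_{B_j}$ lies in $W_0^{1,2}(B_j)$, and $Q(u_-)=0$ by~\eqref{eigen}. Lemma~\ref{hardy} gives $u_-=0$. Then $-\Delta u=um\geqslant 0$ in $B_j$, and therefore $u\geqslant\min_{\partial B_j}u>\tau$ there.

For $f\in C_0^\infty(B_j)$ we test~\eqref{eigen} with $f^2/(u-\tau)$. Since $u\leqslant 1$, we get
$$
\frac1{1-\tau}\int f^2dm\leqslant\int\frac{uf^2}{u-\tau}\,dm=D(f)-\int\abs{\nabla f-\frac{f\nabla u}{u-\tau}}^2\leqslant D(f).
$$
Thus $\varrho(x)\geqslant\tau$ and $\lambda\kappa(x)\leqslant 1-\tau$, and we let $\tau\to\abs a$. If $\abs a=1$, then also $\abs{U-a}^2\leqslant 2-2\tau$ in $B_j$, which gives the last statement.
\end{proof}

\begin{claim}
\label{lower}
If $\lambda\kappa(x)<1-\abs a$, then $x\notin S$.
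\end{claim}
\begin{proof}
Choose $\tau>0$ and $\gamma'$ such that $\lambda\kappa(x)<\gamma'<\gamma=1-\abs a-\tau$. For large $j$ we have $\abs{U-a}<\tau$ on $\partial B_j$, and $\int f^2dm\leqslant\gamma'D(f)$ on $W_0^{1,2}(B_j)$. Let $V$ be the restriction of the truncation~\eqref{trunc} to $B_j$. It belongs to $W_0^{1,2}(B_j)$, and $\abs V\geqslant\gamma$ holds $m$-almost everywhere in $B_j$. Hence
$$
D(V)\leqslant D(U,V)=\int\langle U,V\rangle\,dm\leqslant\frac1\gamma\int\abs V^2dm\leqslant\frac{\gamma'}\gamma D(V).
$$
So $V=0$, and consequently $m(B_j)=0$.
\end{proof}

The two claims prove the first formula in~(i). For the second it remains to check that $\lim\lambda_j(\mu)=1/\max\kappa$, which is a version of Persson's formula~\cite{Pe}. If $\gamma>\max\kappa$, the partition of unity in Lemma~\ref{stable} gives $\int u^2d\mu\leqslant\gamma D(u)+C\int u^2$. On the orthogonal complement of sufficiently many Laplace eigenfunctions of $g$ the last term is an arbitrarily small multiple of $D(u)$. Hence $\lim\lambda_j(\mu)\geqslant 1/\gamma$. If $0<\gamma<\max\kappa$, the cut-off argument of the same lemma gives infinitely many functions with disjoint supports and $\gamma D(f)<\int f^2d\mu$. Hence $\lambda_j(\mu)\leqslant 1/\gamma$ for all $j$.

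(ii) The embedding is compact if and only if $\lambda_j(\mu)\to+\infty$, that is, $\varrho=1$ on $S$. In this case $U$ has an essential limit at each point of $S$ by Claim~\ref{upper}. Outside $S$ it is harmonic, with Neumann conditions on $\partial M$. So it has a continuous representative. Conversely, if $U$ is continuous, then $\varrho=\abs U=1$ on $S$.

(iii) If $\mu$ is regular in $O$, its density is locally bounded, and $\kappa=0$ in $O$. Conversely, let $\kappa=0$ almost everywhere in $O$. By~(i), $\varrho=1$ almost everywhere in $O$, and $\varrho\leqslant\abs U$ at Lebesgue points. Thus $w=0$ in $O$, and $\nu(O)=0$ by~\eqref{sweep}. Since $O\subset S$, Theorem~B(ii) shows that $\mu$ is regular in $O$.\qed

\section{Extremal measures on prescribed sets}
\label{ex}
\subsection{The main theorem}
We consider the quasi-closed sets $X=\{q\leqslant 0\}$, where $q\in H$. Every non-empty closed set is of this form, with $q$ the distance to it.

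\begin{TD}
Let $(M,g)$ be a closed surface with positive first Betti number. There is $\varepsilon>0$ with the following property. For every $X$ as above with $\Vol_g(M\setminus X)<\varepsilon$ there is a measure $\mu$, $\lambda_k$-extremal for some $k$, such that
\begin{itemize}
\item[(i)] $\mu(M\setminus X)=0$;
\item[(ii)] the absolutely continuous part of $\mu$ has positive density almost everywhere on $X$;
\item[(iii)] $\mu(O)>0$ for every open set $O$ that meets $X$ in a set of positive capacity.
\end{itemize}
If $k\geqslant 1$ is given and $M$ is the flat torus $\mathbf R^2/(2\pi\mathbf Z\times l\mathbf Z)$ with $l<2\pi/(k+1)$, then $\varepsilon$ can be chosen so that $\mu$ is $\lambda_k$-extremal for this $k$.
\end{TD}

\begin{corollary}
For every $k\geqslant 1$ there is a $\lambda_k$-extremal measure on a flat torus that has full support and is not completely singular, but is absolutely continuous in no non-empty open set.
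\end{corollary}
\begin{proof}
For a disc $B$, consider the functions $f\in H$ such that $\{f>1\}$ and $\{f<1\}$ both meet $B$ in positive area. They form an open subset of $H$. It is dense, since a smooth function can be perturbed by a small multiple of an element of $H$ that is unbounded above and below in $B$. By Baire's theorem there is an $f$ of arbitrarily small norm with this property for all discs of a countable base. Put $q=f-1$. Then $\Vol_g(M\setminus X)\leqslant\int f^2<\varepsilon$, and both $X$ and its complement have positive area in every disc.

The measure given by Theorem~D has full support and is not completely singular, by~(ii). If it were absolutely continuous in a disc, it would be regular there by Theorem~B(ii). Its density would then be positive almost everywhere in the disc, contrary to~(i).
\end{proof}

\begin{example}[Both singular terms occur]
For the length measure of the equator, the term $h\,\mathcal H^1\lfloor R$ in Theorem~B is the whole measure. Now let $B$ be a small open disc, and let $C\subset B$ be a Cantor set of zero length and positive capacity. Theorem~D with $X=(M\setminus B)\cup C$ gives an extremal measure with $\mu(C)=\mu(B)>0$. For this measure $\mu_0\neq 0$.
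\end{example}

\subsection{Proof of Theorem~D}
Fix a non-zero harmonic $1$-form $\alpha$ with periods in $2\pi\mathbf Z$, and a map $\Theta_0:M\to S^1\subset\mathbf C$ with $d\Theta_0=i\Theta_0\alpha$. We identify $1$-forms with vector fields, and look for an eigenmap in the polar form $U=\rho\,\Theta_0e^{i\vartheta}$. Let $\mathcal V\subset H$ be the closed subspace of functions that vanish q.e.\ on $X$. We minimise
$$
J(\rho,\vartheta)=\int\abs{\nabla\rho}^2+\rho^2\abs{\alpha+\nabla\vartheta}^2
$$
over $\rho\in 1+\mathcal V$ with $1/2\leqslant\rho\leqslant 1$, and over $\vartheta\in H$ with zero mean. A minimiser exists by the direct method. Write $v=1-\rho$ and $\beta=\alpha+\nabla\vartheta$. Variation of $\vartheta$ gives
\begin{equation}
\label{div}
\DIV(\rho^2\beta)=0.
\end{equation}
Locally $\beta=\nabla\theta$, and $\theta$ is the real part of a quasiregular map with Jacobian $\rho^2\abs\beta^2$. A quasiregular map of a plane domain is either constant or has non-zero Jacobian almost everywhere~\cite{AIM}. Since $M$ is connected and $\beta$ has a non-zero period, we conclude that
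\begin{equation}
\label{nonzero}
\beta\neq 0\quad\text{almost everywhere.}
\end{equation}
Below, constants and the terms $o(1)$, taken as $\varepsilon\to 0$, do not depend on $X$. The next statement is proved in Appendix~\ref{ap:small}.

\begin{claim}
\label{small}
There is $p>2$ such that $\norm{\nabla\vartheta}_{L^p}=o(1)$ and $\norm v_{L^\infty}=o(1)$.
\end{claim}

\noindent
{\em The measure.} Consider the bounded linear functional on $H$ given by
$$
L(\xi)=\int\langle\nabla\rho,\nabla\xi\rangle+\rho\abs\beta^2\xi.
$$
Let $\varepsilon$ be so small that $\norm v_{L^\infty}<1/2$. For a bounded $\xi\in\mathcal V$ and small $\abs t$, the function $\min\{\rho+t\xi,1\}$ is a competitor, and the truncation does not increase $J$. Hence $L(\xi)=0$.

If $\psi\geqslant 0$ is smooth and $s>0$, then $\min\{\psi,v/s\}\in\mathcal V$, and therefore
$$
L(\psi)=L\big((\psi-v/s)_+\big)\geqslant\int_{\{v<s\psi\}}\langle\nabla\rho,\nabla\psi\rangle.
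$$
The right-hand side tends to zero as $s\to 0$, because $\nabla\rho=0$ almost everywhere on $\{v=0\}$. So $L$ is integration against a positive measure $m$ that vanishes on sets of zero capacity. Taking $\xi=v$ and $\xi=\min\{q_+,1\}$, we find that $\rho=1$ $m$-almost everywhere and that $m(M\setminus X)=0$.

\medskip
\noindent
{\em The eigenmap.} Put $\Theta=\Theta_0e^{i\vartheta}$ and $U=\rho\Theta$, so that $\nabla U=(\nabla\rho+i\rho\beta)\Theta$. For a smooth real $\psi$ let $\xi=\Theta\psi$. Then $\nabla\psi=\bar\Theta(\nabla\xi-i\xi\beta)$. Extending the forms complex-bilinearly and using~\eqref{div}, we obtain
$$
D(U,\psi)=L(\xi)+i\int\rho^2\langle\beta,\nabla(\xi/\rho)\rangle=\int\Theta\psi\,dm=\int U\psi\,dm.
$$
So the real and imaginary parts of $U$ solve the eigenvalue equation for $m$ with eigenvalue one, and $\abs U=1$ $m$-almost everywhere. They are linearly independent by~\eqref{nonzero}.

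\medskip
\noindent
{\em The position of the eigenvalue.} Let $m_0=\abs\alpha^2\Vol_g$, and let $f$ be smooth. The identity $L(vf^2)=0$ reads
$$
\int f^2\abs{\nabla\rho}^2=\int 2vf\langle\nabla f,\nabla\rho\rangle+v\rho\abs\beta^2f^2.
$$
By Claim~\ref{small} and the Sobolev inequality, it gives $\norm{f\nabla\rho}_{L^2}\leqslant o(1)\norm f_{W^{1,2}}$. The same claim shows that $\rho\abs\beta^2\to\abs\alpha^2$ in $L^{p/2}$. Therefore
$$
\abs{\int f^2dm-\int f^2dm_0}=\abs{\int 2f\langle\nabla f,\nabla\rho\rangle+\big(\rho\abs\beta^2-\abs\alpha^2\big)f^2}\leqslant o(1)\Big(D(f)+\int f^2dm_0\Big).
$$
It follows that $m$ defines a bounded form on $H$, and that $\lambda_i(m)=\lambda_i(m_0)+o(1)$ for each $i$. Since $\lambda_i(m_0)\to+\infty$, for small $\varepsilon$ the eigenvalue one lies below the essential spectrum of $m$. Thus $\lambda_k(m)=1$ for some $k\geqslant 1$. For the least such $k$, the measure $\mu=m/m(M)$ is $\lambda_k$-extremal by Theorem~A.

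On the flat torus we take $\alpha=j\,dx$ with $j=\lceil k/2\rceil$. The bound on $l$ ensures that
$$
\lambda_{2j-2}(m_0)=(j-1)^2/j^2<1<(j+1)^2/j^2=\lambda_{2j+1}(m_0).
$$
For small $\varepsilon$ we then have $\lambda_{2j-2}(m)<1<\lambda_{2j+1}(m)$. The eigenvalue one has multiplicity at least two, so $\lambda_{2j-1}(m)=\lambda_{2j}(m)=1$. Theorem~A applies to both indices, and one of them is $k$.

\medskip
\noindent
{\em Properties (i)--(iii).} The first has been proved above. The second follows from Theorem~B(i), since almost everywhere on $X$ we have $\abs U=1$ and $\abs{\nabla U}^2\geqslant\abs\beta^2>0$. For the third we may assume that $O$ is a disc. If $m(O)=0$, then $\Delta\rho=\rho\abs\beta^2\geqslant 0$ in $O$. The subharmonic function $\rho\leqslant 1$ equals one q.e.\ on $O\cap X$, and hence at some point. So $\rho\equiv 1$ and $\beta=0$ in $O$, contrary to~\eqref{nonzero}.\qed

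\section{Remarks and open questions}
\label{other}

\noindent
{\em 1. Maximisers on surfaces with boundary.} By~\cite[Theorem~1.1]{Vi2}, a measure that maximises $\lambda_k$ among non-atomic probability measures is absolutely continuous. Being extremal, it is then regular up to $\partial M$ by the Regularity Theorem, and its eigenspace is finite-dimensional. For surfaces with boundary these two conclusions are stated in~\cite{Vi2} under the compactness of~\eqref{emb}.

\medskip
\noindent
{\em 2. Multiplicities.} Prop.~\ref{finite} gives no explicit bound. For smooth metrics the multiplicity of $\lambda_k$ is bounded in terms of $k$ and the topology of $M$. We do not know whether this holds for all non-atomic measures with $\lambda_k>0$.

\medskip
\noindent
{\em 3. Prescribed sets.} The construction in Theorem~D needs a non-constant harmonic map to the circle, so it does not cover the sphere or the projective plane. It would be interesting to characterise, on a given surface, all the sets that are supports of extremal measures.

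\appendix
\section{Appendix: proofs of technical statements}
\subsection{Proof of Lemma~\ref{hardy}}
\label{ap:hardy}
We use the classical ground state representation. For $0<s<1$ the form $Q_s(f)=D(f)-s\int f^2dm$ is coercive on $W_0^{1,2}(4B)$. Hence there is $h\in 1+W_0^{1,2}(4B)$ that solves $-\Delta h=shm$ weakly in $4B$. Testing with the negative part gives $Q_s(h_-)=0$, so $h\geqslant 0$. Thus $h$ is superharmonic, and $h\geqslant 1$. Multiply $h$ by a constant so that $\essinf_Bh=1$. Then
$$
\norm h_{L^{12}(B)}\leqslant C,\qquad\norm{\nabla\log h}_{L^2(B)}\leqslant C,
$$
with $C$ independent of $s$. The first bound is the weak Harnack inequality~\cite[Theorem~8.18]{GT}, which in the plane holds for every finite exponent. The second follows by testing $-\Delta h\geqslant 0$ with $\chi^2/h$, where $\chi$ is a cut-off function.

For $f\in C_0^\infty(B)$, testing the equation with $f^2/h$ gives
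$$
Q_s(f)=\int\abs{\nabla f-f\nabla\log h}^2=\int h^2\abs{\nabla(f/h)}^2\geqslant\int\abs{\nabla(f/h)}^2.
$$
By the H\"older and Sobolev inequalities, $\norm f_{L^6}\leqslant\norm h_{L^{12}(B)}\norm{f/h}_{L^{12}}\leqslant CQ_s(f)^{1/2}$. Therefore
$$
\norm{\nabla f}_{L^{3/2}}\leqslant C\norm{\nabla f-f\nabla\log h}_{L^2}+\norm f_{L^6}\norm{\nabla\log h}_{L^2(B)}\leqslant CQ_s(f)^{1/2}.
$$
We let $s\to 1$, and extend the inequality to $W_0^{1,2}(B)$ by density.\qed

\subsection{Proof of Claim~\ref{small}}
\label{ap:small}
Since $\DIV\alpha=0$, equation~\eqref{div} can be written as $\DIV(\rho^2\nabla\vartheta)=\DIV((1-\rho^2)\alpha)$. The coefficient $\rho^2$ lies between $1/4$ and $1$. By Meyers' estimate~\cite{Me} there are $p>2$ and $C$, depending only on $(M,g)$, such that $\norm{\nabla\vartheta}_{L^p}\leqslant C\norm{(1-\rho^2)\alpha}_{L^p}$. As $\rho=1$ on $X$, the right-hand side is $O(\varepsilon^{1/p})$. In particular, $\norm\beta_{L^p}\leqslant C$.

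For $s\geqslant 0$ let $v_s=(v-s)_+$ and $a(s)=\Vol_g(\{v>s\})$, so that $a(s)\leqslant\varepsilon$. The function $\rho+tv_s$ is a competitor for $0<t<1$, and hence $D(v_s)\leqslant\int\abs\beta^2v_s$. Fix $r$ so large that $\gamma=1-2/p-2/r>0$, and assume that $\varepsilon\leqslant\Vol_g(M)/2$. Then $v_s$ vanishes on at least half of $M$, and the Sobolev and H\"older inequalities give
$$
\norm{v_s}_{L^r}^2\leqslant CD(v_s)\leqslant C\norm{v_s}_{L^r}\,a(s)^{\gamma+1/r}.
$$
It follows that $a(s')\leqslant C(s'-s)^{-r}a(s)^{1+r\gamma}$ for $s'>s$. Stampacchia's iteration lemma~\cite[Ch.~II, Lemma~B.1]{KiS} shows that $a(s)=0$ for $s\geqslant Ca(0)^\gamma$. Thus $\norm v_{L^\infty}\leqslant C\varepsilon^\gamma$.\qed

\end{document}
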